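\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\on}{\operatorname}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}

\begin{document}

\title{Voracity of Threshold Growth in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravner and Griffeath suggested that, for threshold growth with a nice
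neighborhood, a finite seed that never stops growing must fill the lattice.
Bohman proved this for square neighborhoods in the plane. We prove it in every
dimension, for every threshold and every convex neighborhood with the
symmetries of the cube, by a discrete method of moving planes. We also show
that the stronger local regularity theorem of Bohman and Gravner does not
extend to high dimensions: it fails for the box of range one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cN\subseteq\bZ^d$ be a finite set containing the origin and let $\theta$
be a positive integer.

\subsection{Threshold growth}
Starting from a set $A_0\subseteq \bZ^d$ of occupied sites, \emph{threshold
growth} with neighborhood $\cN$ and threshold $\theta$ is the sequence
$A_{t+1}=\cT(A_t)$, where
\begin{equation}\label{eq:TG}
\cT(A)=A\cup\{x\in\bZ^d : |A\cap(x+\cN)|\ge\theta\}.
\end{equation}
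The standard neighborhoods are the $\ell^p$-balls, in particular the
\emph{boxes} ($p=\infty$) and the \emph{diamonds} ($p=1$). See \cite{GG98} for
a survey.

\subsubsection{}
The set $A_0$ \emph{fills space} if $\bigcup_tA_t=\bZ^d$. Some finite set
fills space exactly when the rule is \emph{supercritical}, meaning that every
open half-space with the origin on its boundary contains at least $\theta$
points of $\cN$. Seeds that fill space are well understood. In the plane, for
instance, $A_t/t$ converges to a polygon that does not depend on the seed
\cite{Wil}, \cite{GG96}.

This leaves out finite seeds that grow forever without filling space, say along
a line or inside a sublattice. A rule with no such seeds is called
\emph{omnivorous}, or \emph{voracious}. The property is needed to analyze
growth from a sparse random set \cite{GG96}, where one does not get to choose
the seeds.

\subsection{The voracity problem}
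Not every supercritical rule is omnivorous. For example, take $\theta=2$ and
let $\cN\subseteq\bZ^2$ consist of the points on the two axes within distance
$2$ of the origin. Then two adjacent sites grow into a line. Gravner and
Griffeath proposed that voracity should be automatic for ``nice''
neighborhoods.

\begin{problem}[\cite{GG99}, see also {\cite[\S1.2]{DCH}}]\label{p:main}
Is supercritical threshold growth omnivorous for all nice neighborhoods?
\end{problem}

\subsubsection{}
Two earlier results address this problem:
\begin{enumerate}
\item Bohman \cite{Boh} proved that the answer is yes for boxes in $\bZ^2$. His
proof is a long combinatorial argument about this particular shape.
\item Duminil-Copin and Hartarsky \cite[Prop.~1.2]{DCH} treated all centrally
symmetric convex planar neighborhoods, but for the variant of voracity that
arises for critical rules. It concerns growth along the boundary of an occupied
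half-plane, rather than growth from a finite seed.
\end{enumerate}
Neither covers diamonds in the plane, or boxes in $\bZ^3$.

\subsubsection{}
The word ``nice'' is informal. We take it to mean that $\cN$ is \emph{convex},
i.e., $\cN=\on{conv}(\cN)\cap\bZ^d$, and has the symmetries of the lattice.
This includes every $\ell^p$-ball with $1\le p\le\infty$. Our main result
answers Problem \ref{p:main} for this class:

\begin{thm}\label{t:intro}
Suppose $\cN\subseteq\bZ^d$ is convex and invariant under permutations and sign
changes of the coordinates. Then threshold growth with neighborhood $\cN$ is
omnivorous for every $\theta$.

More precisely, there is a constant $C=C(\cN,\theta)$ such that a seed
contained in a ball of radius $R\ge1$ about the origin either stays in the ball
of radius $CR$ or fills space.
\end{thm}

The same holds for weighted neighborhoods, for rules in which occupied sites
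can become vacant again, and on every irreducible root lattice, such as the
triangular and face-centered cubic lattices. See Theorem \ref{t:main}.

\subsection{Strategy of the proof}
The proof has three steps.
\begin{itemize}
\item Consider a mirror of the lattice with the seed on one side. If a site on
the far side is occupied at time $t$, then so is its mirror image.
\item By moving the mirror, we can slide a distant occupied site along a root
direction. Each slide creates room to slide along the roots adjacent to it in
the Dynkin diagram. As the diagram is connected, one distant occupied site
forces a large solid block.
\item For a supercritical rule, a large Euclidean ball fills space.
\end{itemize}

\subsubsection{}
The first step is Alexandrov's method of moving planes, in the form in which
Jones \cite{Jon} applied it to reaction--diffusion equations. The two-point
inequality behind it is the one used in polarization \cite{BT}. Aleksanyan and
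Shahgholian \cite{AS} used a lattice version of the method for sandpiles.

The statement in the third step is classical \cite{Wil}, \cite{GG96}. We prove
it by enlarging a ball a little at a time. This is the technique of the
geometric lemma of Bieri and Strebel \cite{BS}, and of the game of polytopes of
F{\ae}rgeman and Kj{\ae}rsgaard \cite[\S5.6]{FK}.

\subsection{Local regularity}
Call $(A_t)$ a \emph{delayed evolution} if
$A_t\subseteq A_{t+1}\subseteq\cT(A_t)$ for all $t$. These are the possible
trajectories when eligible sites are added at random times. Following
\cite[\S1]{GG06}, a supercritical rule is \emph{locally regular} if for every
$A_0$ there is a constant $C$ with the following property. In any delayed
evolution from $A_0$, if $x\in A_t$ is at distance at least $C$ from $A_0$,
then the part of $A_t$ within distance $C$ of $x$ fills space.

Local regularity implies that the rule is omnivorous, and it is the hypothesis
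of the random shape theorems in \cite{GG06}. Bohman and Gravner \cite{BG}
proved it for boxes in $\bZ^2$, and the counterexamples reported in \cite{GG06}
all have ``strange'' neighborhoods. In high dimensions, however, it fails for
the simplest box:

\begin{thm}\label{t:irregular}
For every sufficiently large $d$ there is a threshold $\theta$ for which
threshold growth with neighborhood $\{-1,0,1\}^d$ is supercritical but not
locally regular.
\end{thm}

Thus Theorem \ref{t:intro} cannot be proved by way of local regularity.

\subsection{Additional results}
We also determine what happens when permutations of the coordinates are dropped
from the hypothesis. Call $\cN$ \emph{unconditional} if it is invariant under
sign changes of the coordinates.

\begin{thm}\label{t:uncond}
Supercritical threshold growth on $\bZ^2$ with a convex unconditional
neighborhood is omnivorous. The corresponding statement on $\bZ^d$ is false for
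every $d\ge3$.
\end{thm}

\begin{rem}
In particular, convexity and central symmetry do not suffice when $d\ge3$. We
do not settle whether they suffice when $d=2$, since our method needs a mirror.
\end{rem}

\subsection{Structure of the paper}
Section \ref{s:planes} contains the reflection argument, and Section
\ref{s:main} deduces Theorem \ref{t:intro}. Sections \ref{s:irregular} and
\ref{s:additional} prove Theorems \ref{t:irregular} and \ref{t:uncond}, and can
be read in either order.

\subsection{AI declaration}
This paper was written by an AI model.

\section{Notation and conventions}

\subsection{Root systems}
Let $\Phi$ be an irreducible reduced crystallographic root system spanning a
Euclidean space $V$ of dimension $d$. We write $W$ for its Weyl group and
$\Lambda$ for its root lattice. For $\alpha\in\Phi$, put
$\check\alpha=2\alpha/|\alpha|^2$ and
$s_\alpha(x)=x-\la x,\check\alpha\ra\alpha$. The number $\la x,\check\alpha\ra$
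is an integer for $x\in\Lambda$. We set $B_R=\{x\in\Lambda:|x|\le R\}$.

The main example is $\Phi=\{\pm e_i\}\cup\{\pm e_i\pm e_j: i\ne j\}$. Here
$\Lambda=\bZ^d$, and $W$ is generated by permutations and sign changes of the
coordinates.

\subsection{Threshold rules}\label{ss:rules}
A \emph{kernel} is a finitely supported function $k:\Lambda\to[0,\infty)$.
Given a kernel and a real number $\theta>0$, put
\[
k_A(x)=\sum_{y\in A}k(y-x),\qquad
\cT(A)=\{x\in\Lambda: k_A(x)\ge\theta\},\qquad A_t=\cT^t(A_0).
\]
The rule \eqref{eq:TG} is the case $k=\mathbf 1_{\cN}+\theta\mathbf 1_{\{0\}}$.
The map $\cT$ preserves inclusions and commutes with translations.

A set $F$ is \emph{closed} if $\cT(F)\subseteq F$. An orbit that starts in a
closed set stays there. The set $A_0$ \emph{fills space} if each site lies in
$A_t$ for all large $t$. The rule is \emph{supercritical} if
\[
\sum_{z:\ \la z,u\ra<0}k(z)\ge\theta\qquad\text{for all }u\in V\setminus\{0\}.
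\]

\section{Moving planes on a lattice}\label{s:planes}

In this section we show that an occupied site far from the seed forces a large
occupied block.

\subsection{The reflection principle}

\begin{defin}
A kernel $k$ is \emph{unimodal along} $\alpha\in\Phi$ if $k(z)\ge k(z')$
whenever
\[
z-z'\in\bZ\alpha\qquad\text{and}\qquad
|\la z,\check\alpha\ra|\le|\la z',\check\alpha\ra|.
\]
It is \emph{unimodal} if it is unimodal along every root.
\end{defin}

A kernel that is unimodal along $\alpha$ is $s_\alpha$-invariant, as one sees
by taking $z'=s_\alpha z$.

\begin{rem}\label{r:convex}
In the definition, $z$ lies on the segment from $z'$ to $s_\alpha z'$. So if
$\cN$ is convex and $s_\alpha$-invariant, then $\mathbf 1_\cN$ is unimodal
along $\alpha$. The same then holds for
$\mathbf 1_\cN+\theta\mathbf 1_{\{0\}}$.
\end{rem}

\subsubsection{}
Fix $\alpha\in\Phi$ and $c\in\bZ$, and put
\[
\eta(x)=\la x,\check\alpha\ra-c,\qquad
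\sigma x=x-\eta(x)\alpha=s_\alpha x+c\alpha .
\]
Then $\sigma$ is the reflection in the hyperplane $\eta=0$, and it preserves
$\Lambda$. Call $A\subseteq\Lambda$ \emph{polarized} if $\sigma x\in A$ for
every $x\in A$ with $\eta(x)>0$.

\begin{lem}\label{l:polar}
Suppose $k$ is unimodal along $\alpha$. If $A$ is polarized, then so is
$\cT(A)$.
\end{lem}

\begin{proof}
Let $\eta(x)>0$. It is enough to show that $k_A(\sigma x)\ge k_A(x)$. For all
$y,y'\in\Lambda$ we have $\sigma y-\sigma y'=s_\alpha(y-y')$, and hence
$k(\sigma y-\sigma y')=k(y-y')$. In particular, a site $y$ with $\eta(y)=0$
contributes equally to $k_A(x)$ and $k_A(\sigma x)$. Grouping the other sites
into pairs $\{y,\sigma y\}$ gives
\[
k_A(\sigma x)-k_A(x)=\sum_{y:\ \eta(y)>0}
\big(k(y-x)-k(y-\sigma x)\big)\big(\mathbf 1_A(\sigma y)-\mathbf 1_A(y)\big).
\]
The second factor is non-negative because $A$ is polarized. The vectors $y-x$
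and $y-\sigma x$ differ by $\eta(x)\alpha$, and their pairings with
$\check\alpha$ are $\eta(y)-\eta(x)$ and $\eta(y)+\eta(x)$ respectively. So the
first factor is non-negative by unimodality.
\end{proof}

\begin{cor}\label{c:slide}
Suppose $k$ is unimodal along $\alpha$, and $\la y,\check\alpha\ra\le r$ for
all $y\in A_0$. If $x\in A_t$, then $x-m\alpha\in A_t$ for every integer $m$
with $0\le m\le\la x,\check\alpha\ra-r$.
\end{cor}

\begin{proof}
We may assume $m>0$. Take $c=\la x,\check\alpha\ra-m\ge r$. Then $\eta\le0$ on
$A_0$, so $A_0$ is polarized. By Lemma \ref{l:polar}, so is $A_t$. Finally,
$\eta(x)=m>0$ and $\sigma x=x-m\alpha$.
\end{proof}

\subsection{Producing a solid block}
For a base $\alpha_1,\dots,\alpha_d$ of $\Phi$ and an integer $M\ge0$, we call
any translate in $\Lambda$ of
\[
\{m_1\alpha_1+\dots+m_d\alpha_d:\ m_i\in\bZ,\ 0\le m_i\le M\}
\]
an \emph{$M$-block}.

\begin{prop}\label{p:block}
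Suppose $k$ is unimodal. Let $r\ge0$ be an integer with
$\la y,\check\alpha\ra\le r$ for all $y\in A_0$ and $\alpha\in\Phi$. Let
$x\in A_t$, and let $\alpha_1,\dots,\alpha_d$ be a base with
$\la x,\check\alpha_i\ra\ge0$ for all $i$. If
\[
\la x,\check\alpha_1\ra\ge d(M+r),
\]
then $A_t$ contains an $M$-block.
\end{prop}

\begin{proof}
The Dynkin diagram is connected. We may therefore renumber
$\alpha_2,\dots,\alpha_d$ so that each $\alpha_j$ with $j>1$ is adjacent to
some $\alpha_i$ with $i<j$. Choose any integers $m_1,\dots,m_d$ with
\[
(d-j)(M+r)\le m_j\le(d-j)(M+r)+M,
\]
and put $x_0=x$ and $x_j=x_{j-1}-m_j\alpha_j$. As the $m_j$ vary, $x_d$ ranges
over an $M$-block. By Corollary \ref{c:slide} and induction on $j$, all the
$x_j$ lie in $A_t$, provided that
\begin{equation}\label{eq:room}
\la x_{j-1},\check\alpha_j\ra\ge(d-j+1)(M+r)\qquad(1\le j\le d).
\end{equation}
Indeed, the right-hand side is at least $m_j+r$.

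For $j=1$, \eqref{eq:room} is the hypothesis. For $j>1$, write
\[
\la x_{j-1},\check\alpha_j\ra=\la x,\check\alpha_j\ra
+\sum_{i<j}m_i\big(-\la\alpha_i,\check\alpha_j\ra\big).
\]
Every term is non-negative. If $i<j$ and $\alpha_i$ is adjacent to $\alpha_j$,
then the $i$-th term of the sum is at least $m_i\ge(d-j+1)(M+r)$.
\end{proof}

\section{Growth from a finite seed}\label{s:main}

\subsection{Large balls}
The following statement requires no symmetry.

\begin{prop}\label{p:ball}
For a supercritical rule there are $R_0,\delta>0$ such that
$\cT(B_R)\supseteq B_{R+\delta}$ for all $R\ge R_0$. In particular, $B_{R_0}$
fills space.
\end{prop}

\begin{proof}
Choose $\rho>0$ with $\on{supp}k\subseteq B_\rho$. For a unit vector $u_0$, the
finitely many $z\in\on{supp}k$ with $\la z,u_0\ra<0$ have $\la z,u\ra$ negative
and bounded away from zero for $u$ near $u_0$. By compactness of the sphere,
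there is a $\delta\in(0,\rho/2]$ such that
\[
\sum_{z:\ \la z,u\ra\le-2\delta}k(z)\ge\theta
\qquad\text{for all unit vectors }u .
\]
Put $R_1=\rho^2/2\delta$ and $R_0=R_1+\rho$. Let $R\ge R_0$ and
$x\in B_{R+\delta}$.

If $|x|<R_1$, then $x+\on{supp}k\subseteq B_R$, so $x\in\cT(B_R)$. Otherwise,
take $u=x/|x|$. For $z\in\on{supp}k$ with $\la z,u\ra\le-2\delta$, we have
\[
|x+z|^2\le|x|^2-4\delta|x|+\rho^2\le|x|^2-2\delta|x|\le(|x|-\delta)^2\le R^2 .
\]
So again $x\in\cT(B_R)$.
\end{proof}

\subsection{Proof of the main theorem}
By Remark \ref{r:convex}, Theorem \ref{t:intro} is a special case of the
following.

\begin{thm}\label{t:main}
Let $k$ be a unimodal kernel on $\Lambda$ and let $\theta>0$. There is a
constant $C$ such that for all $R\ge1$ and $A_0\subseteq B_R$, either
$A_t\subseteq B_{CR}$ for all $t$, or $A_0$ fills space.
\end{thm}

\begin{proof}
\emph{Step 1.} Suppose the rule is not supercritical. Choose a unit vector $u$
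with $\sum_{\la z,u\ra<0}k(z)<\theta$. Then the half-space
$\{x\in\Lambda:\la x,u\ra\le R\}$ is closed. As $k$ is $W$-invariant, the same
holds with $wu$ in place of $u$, for each $w\in W$. Hence
\[
\max_{w\in W}\la x,wu\ra\le R\qquad\text{for all }t\text{ and all }x\in A_t .
\]
The vectors $wu$ sum to zero, since $W$ has no non-zero fixed vector. They span
$V$, since $W$ acts irreducibly. So the left-hand side is positive for every
non-zero $x\in V$. By homogeneity, it is at least a positive constant times
$|x|$. This gives the first alternative.

\step{2} Suppose the rule is supercritical, and let $R_0$ be as in Proposition
\ref{p:ball}. There are finitely many bases of $\Phi$, and each is a
$\bZ$-basis of $\Lambda$. So we may fix $M$ such that every $M$-block contains
a translate of $B_{R_0}$. We may also fix $c_0>0$ such that
$\max_i|\la x,\check\alpha_i\ra|\ge c_0|x|$ for every base and every $x\in V$.

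Put $r=\lceil R\max_\alpha|\check\alpha|\rceil$. Choose $C$, independent of
$R\ge1$, with $c_0CR\ge d(M+r)$. Suppose some $x\in A_t$ has $|x|>CR$. Take a
base for which $x$ is dominant. After renumbering,
$\la x,\check\alpha_1\ra\ge d(M+r)$. By Proposition \ref{p:block}, $A_t$
contains an $M$-block, and hence a translate of $B_{R_0}$. So $A_0$ fills
space.
\end{proof}

\section{Failure of local regularity}\label{s:irregular}

In this section we prove Theorem \ref{t:irregular}. We construct a proper
closed subset of $\bZ^d$ inside which a flat front can advance forever.

\subsection{Reduction to a torus}
For $x,y\in(\bZ/6)^n$, write $x\sim y$ if $x_i-y_i\in\{-1,0,1\}$ for all $i$.
Note that $x\sim x$. Given a non-empty proper subset $E\subset(\bZ/6)^n$, put
\[
\deg(x)=|\{y\in E:y\sim x\}|,\qquad
D=\frac1{|E|}\sum_{x\in E}\deg(x),\qquad
\Delta=\max_{x\notin E}\deg(x).
\]

\begin{prop}\label{p:dense}
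There exist $n$ and $E$ with $D>2\Delta$ and $\Delta<3^{n-1}$.
\end{prop}

\subsubsection{}
To use this, we must turn a bound on the average degree into a bound at every
site. Let $\Psi$ be the distribution function of a standard normal variable
$\xi$.

\begin{lem}\label{l:potential}
There are a non-empty subset $E'\subseteq E$ and a function $G:E'\to\bR$ such
that
\[
\sum_{y\in E',\ y\sim x}\Psi\big(G(x)-G(y)\big)\ge D/2
\qquad\text{for all }x\in E'.
\]
\end{lem}

\begin{proof}
For $S\subseteq E$, put $e(S)=\frac12|\{(x,y)\in S^2:x\sim y\}|$. Let $\omega$
be the maximum of $e(S)/|S|$ over non-empty $S$, so that $\omega\ge D/2$. Let
$E'$ be a minimal set attaining it. Then there is an $\epsilon>0$ with
$\omega|S|-e(S)\ge\epsilon$ for all non-empty proper subsets $S\subset E'$.

The function $\psi(s)=\frac12\bE|s+\xi|$ is even, with $\psi(s)\ge|s|/2$ and
$\psi'=\Psi-\frac12$. For $G:E'\to\bR$, define
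\[
J(G)=\frac12\sum_{x\sim y}
\Big(\frac{G(x)+G(y)}2+\psi\big(G(x)-G(y)\big)\Big)
-\omega\sum_{x\in E'}G(x),
\]
where the first sum is over ordered pairs in $E'$. Since $e(E')=\omega|E'|$,
adding a constant to $G$ does not change $J(G)$. Suppose $\min G=0$, and put
$S_s=\{x\in E':G(x)\le s\}$. Then
\[
J(G)\ge\frac12\sum_{x\sim y}\max\big(G(x),G(y)\big)-\omega\sum_xG(x)
=\int_0^{\max G}\big(\omega|S_s|-e(S_s)\big)\,ds\ge\epsilon\max G .
\]
Hence $J$ attains its minimum. At a minimum, the equation
$\partial J/\partial G(x)=0$ says that the sum in the statement equals
$\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:irregular} assuming Proposition
\ref{p:dense}]
Fix $n$ and $E$ as in the proposition, and $E'$ and $G$ as in Lemma
\ref{l:potential}. Let $d=n+m$ with $m$ large, and put
\[
\cN=\{-1,0,1\}^d,\qquad\theta=3^m\Delta+1\le3^{d-1}.
\]

\step{1} A linear hyperplane meets each line in some coordinate direction at
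most once, so it contains at most $3^{d-1}$ points of $\cN$. Each of its open
sides then contains at least $3^{d-1}$ points. So the rule is supercritical.

Let $F\supseteq F'$ be the preimages of $E\supseteq E'$ under the projection
$\bZ^n\times\bZ^m\to(\bZ/6)^n$. A site outside $F$ has at most
$3^m\Delta<\theta$ neighbors in $F$. So $F$ is a proper closed set, and no
subset of $F$ fills space.

\step{2} Choose $\epsilon>0$ so small that
$\sum_{y\in E',\,y\sim x}\Psi(G(x)-G(y)-\epsilon)>\Delta$ for all $x\in E'$.
Define $\tau:F'\to\bR$ by
\[
\tau(x,z)=G(x\bmod 6)+\frac{z_1+\dots+z_m}{\sqrt{2m/3}} .
\]
The number of neighbors of $(x,z)$ in $F'$ at which
$\tau\le\tau(x,z)-\epsilon$ is
\[
3^m\sum_{y\in E',\ y\sim x}
\bP\Big(\frac{\zeta_1+\dots+\zeta_m}{\sqrt{2m/3}}\le G(x)-G(y)-\epsilon\Big),
\]
where the $\zeta_i$ are independent and uniform on $\{-1,0,1\}$. By the central
limit theorem, for all large $m$ this exceeds $3^m\Delta$ at every site of
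$F'$. Being an integer, it is then at least $\theta$.

Let $H=\{(x,z)\in\bZ^d:z_1+\dots+z_m\le0\}$. The function $\tau$ is bounded
below on $F'\setminus H$. By induction on $\lfloor\tau/\epsilon\rfloor$, every
site of $F'\setminus H$ can be reached from a finite subset of $H$ by a delayed
evolution that adds only sites of $F'$.

\step{3} Take $A_0=B_{R_0}$, with $R_0$ as in Proposition \ref{p:ball}. By that
proposition, once $y+B_{R_0}$ is occupied, a delayed evolution can occupy
$y+B_{R_0+1}$ without adding any other site. In particular it occupies the
translates of $B_{R_0}$ centered at the sites $y\pm e_i$. Any site of $H$ is
joined to the origin by unit steps in $H$. So we can occupy any finite subset
of $H$ while staying within distance $R_0+1$ of $H$.

Given $C$, choose $y\in F'$ at distance more than $C+R_0+1$ from $H$. By Step
2, some delayed evolution from $A_0$ reaches $y$ at a time when all occupied
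sites within distance $C$ of $y$ lie in $F'$. By Step 1, these sites do not
fill space.
\end{proof}

\subsection{A function of period six}
Let $\varphi:\bZ/6\to\{0,1,3\}$ take the values $0,0,1,3,3,1$ at
$0,1,\dots,5$. The set $E$ will be a sublevel set of $\sum_i\varphi(x_i)$. Here
we collect the one-dimensional facts that we need.

\subsubsection{}
For $0<a<1$ and $x\in\bZ/6$, put $Z(x)=\sum_{y\sim x}a^{\varphi(y)}$. Then
$Z(x)=Z_{\varphi(x)}$, where
\[
Z_0=2+a,\qquad Z_1=1+a+a^3,\qquad Z_3=a+2a^3 .
\]
At $a=0.42$ we have $Z_1^3>3.33>Z_0^2Z_3$, and at $a=0.43$ we have
$Z_1^3<3.45<Z_0^2Z_3$. Fix $a\in(0.42,0.43)$ with $Z_1^3=Z_0^2Z_3$, and put
$q=Z_0/Z_1$. Then $1.49<Z_1<1.51$ and $q>1.6$. The choice of $a$ gives
\begin{equation}\label{eq:eigen}
Z(x)=Z_0\,q^{-\varphi(x)}\qquad\text{for all }x\in\bZ/6 .
\end{equation}

\subsubsection{}
Let $(X,Y)$ be a random pair in $(\bZ/6)^2$, supported on the pairs $x\sim y$,
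with
\[
\bP(X=x,\,Y=y)=\Omega^{-1}a^{\varphi(x)+\varphi(y)} .
\]
Here $\Omega$ is the normalizing constant. By \eqref{eq:eigen},
\begin{equation}\label{eq:laws}
\bP(X=x)=\frac{Z_0}{\Omega}\Big(\frac aq\Big)^{\varphi(x)},\qquad
\bP(Y=y\mid X=x)=\frac{q^{\varphi(x)}a^{\varphi(y)}}{Z_0}\quad(y\sim x).
\end{equation}
Put $U=\varphi(X)$ and $U'=\varphi(Y)$. The conditional law of $U'$ given $X$
depends only on $U$. For $j\in\{0,1,3\}$, let $p_j=\bP(U=j)$, and let $\mu_j$
and $v_j$ be the mean and variance of $U'$ given $U=j$. Since $U$ and $U'$ have
the same law,
\[
\mu:=\bE U=\sum_jjp_j=\sum_j\mu_jp_j .
\]
Finally, put $\kappa=2\mu_0-3\mu_1+\mu_3$ and
\[
v=\sum_jp_jv_j,\qquad
w=\min_{\beta,\gamma\in\bR}\bE(U'-\beta-\gamma U)^2
=\frac{\det\Sigma}{\on{Var}U},
\]
where $\Sigma$ is the covariance matrix of $(U,U')$.

\begin{lem}\label{l:numbers}
We have $\kappa\ne0$, $\mu<1/3$ and
$\displaystyle\frac{q-a}{1-a}\sqrt{\frac vw}>2$.
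\end{lem}

\begin{proof}
From $0.42<a<0.43$ we get
\[
\mu_0=\frac a{2+a}\in(0.17,0.18),\quad
\mu_1=\frac{a+3a^3}{Z_1}\in(0.42,0.45),\quad
\mu_3=3-\frac2{1+2a^2}\in(1.52,1.54).
\]
Hence $0.51<\kappa<0.64$. The vector $(p_0,p_1,p_3)$ is proportional to
$(Z_0,aZ_1,a^3Z_3)$, whose entries sum to more than $3$. So $p_1<0.22$ and
$p_3<0.016$, which gives $\mu<1/3$.

An integer-valued variable whose mean has fractional part $s$ has variance at
least $s(1-s)$. So each $v_j$ exceeds $0.14$, and therefore $v>0.14$. Taking
$\beta=\mu_0$ and $\gamma=\mu_1-\mu_0$, we find
\[
w\le v+p_3\kappa^2<v+0.007<1.05\,v .
\]
Thus $\sqrt{w/v}<1.025$. On the other hand,
\[
\frac{q-a}{1-a}=\frac{(1+a)(2+a^2)}{Z_1}=2+\frac{a^2(1-a)}{Z_1}>2.06 .
\qedhere
\]
\end{proof}

\subsection{Comparing the degrees}
We will use the local central limit theorem \cite[\S22]{BR} in the following
form. Let $S_n$ be a sum of $n$ independent copies of a bounded $\bZ^l$-valued
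variable, with covariance matrix $\Sigma_0$, whose support contains $0$ and the
standard basis vectors. Then
\[
(2\pi n)^{l/2}\sqrt{\det\Sigma_0}\;\bP(S_n=s)
\]
is bounded uniformly in $n$ and $s\in\bZ^l$. It tends to $1$ if $n\to\infty$
while $s-\bE S_n$ stays bounded.

\begin{proof}[Proof of Proposition \ref{p:dense}]
For $x\in(\bZ/6)^n$, put $f(x)=\sum_i\varphi(x_i)$. Let
\[
b=\lfloor\mu n\rfloor,\qquad E=\{x:f(x)\le b\},\qquad
K_n=\frac{Z_0^n(aq)^{-b}}{\sqrt{2\pi n}} .
\]
The set $E$ is non-empty and proper. We show that it works for all large $n$.
Let $(\mathbf X,\mathbf Y)$ be the random pair of points of $(\bZ/6)^n$ whose
$n$ coordinate pairs are independent copies of $(X,Y)$.

\step{1} We first compute $D$. By the definition of $(X,Y)$ and by
\eqref{eq:laws},
\begin{align*}
|E|&=\Big(\frac\Omega{Z_0}\Big)^n\Big(\frac aq\Big)^{-b}
\sum_{i\ge0}\Big(\frac aq\Big)^i\,\bP\big(f(\mathbf X)=b-i\big),\\
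\sum_{x\in E}\deg(x)&=\Omega^na^{-2b}\sum_{i,i'\ge0}a^{i+i'}\,
\bP\big(f(\mathbf X)=b-i,\ f(\mathbf Y)=b-i'\big).
\end{align*}
The support of $(U,U')$ contains $(0,0)$, $(1,0)$ and $(0,1)$. So the local
central limit theorem applies to both lines, and dominated convergence gives
\begin{equation}\label{eq:D}
\lim_{n\to\infty}\frac D{K_n}=\frac{1-a/q}{(1-a)^2\sqrt w}.
\end{equation}

\step{2} We claim that
\begin{equation}\label{eq:Delta}
\limsup_{n\to\infty}\frac\Delta{K_n}\le\frac1{q(1-a)\sqrt v}.
\end{equation}
For each $n$, choose $x\notin E$ with $\deg(x)=\Delta$. Write $\bP_x$ for
probability conditional on $\mathbf X=x$. By \eqref{eq:laws},
\begin{equation}\label{eq:exact}
\frac\Delta{K_n}=q^{\,b-f(x)}\sqrt{2\pi n}\,
\sum_{i\ge0}a^i\,\bP_x\big(f(\mathbf Y)=b-i\big).
\end{equation}
Let $n_j$ be the number of coordinates of $x$ at which $\varphi$ equals $j$.
Pass to a subsequence that realizes the $\limsup$, and along which each $n_j/n$
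converges, say to $p_j'$.

If $f(x)-b>2\log n$ infinitely often, then \eqref{eq:exact} has limit zero,
because $2\log q>1/2$. So we may assume $1\le f(x)-b\le2\log n$. This gives
$\sum_jjp'_j=\mu$.

Under $\bP_x$, the variable $f(\mathbf Y)$ is a sum of $n$ independent terms
with values in $[0,3]$, and its mean is $\sum_jn_j\mu_j$. Suppose
$\sum_j\mu_jp'_j\ne\mu$. By Hoeffding's inequality, the terms of
\eqref{eq:exact} with $i\le\sqrt n$ are exponentially small in $n$. The
remaining terms contribute $O(\sqrt n\,a^{\sqrt n})$. So the limit is again
zero, and we may assume $\sum_j\mu_jp'_j=\mu$.

The vector $p'-p$ is now orthogonal to $(1,1,1)$ and $(0,1,3)$, so it is a
multiple of $(2,-3,1)$. It is also orthogonal to $(\mu_0,\mu_1,\mu_3)$. Since
$\kappa\ne0$, we conclude that $p'=p$.

Let $\chi_j$ be the characteristic function of $U'$ given $U=j$. By Fourier
inversion,
\[
\sqrt{2\pi n}\,\max_{l\in\bZ}\bP_x\big(f(\mathbf Y)=l\big)\le
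\frac1{\sqrt{2\pi}}\int_{-\pi\sqrt n}^{\pi\sqrt n}
\prod_j\big|\chi_j(s/\sqrt n)\big|^{n_j}\,ds .
\]
The integrand tends pointwise to $e^{-vs^2/2}$. Moreover, $\chi_0$ comes from a
non-degenerate law on $\{0,1\}$, and $n_0/n\to p_0>0$. So the integrand is at
most $e^{-cs^2}$ for some fixed $c>0$. The right-hand side therefore tends to
$1/\sqrt v$. Since $f(x)\ge b+1$, the bound \eqref{eq:Delta} follows from
\eqref{eq:exact}.

\step{3} By \eqref{eq:D}, \eqref{eq:Delta} and Lemma \ref{l:numbers},
\[
\liminf_{n\to\infty}\frac D\Delta\ge\frac{q-a}{1-a}\sqrt{\frac vw}>2 .
\]
Finally, $aq>0.67$ and $b\le n/3$, so $(aq)^{-b}\le1.2^n$. Hence
$\Delta=O(K_n)=O\big((2.43\cdot1.2)^n\big)=o(3^n)$.
\end{proof}

\section{Additional results}\label{s:additional}

In this section we prove the two assertions of Theorem \ref{t:uncond}.

\subsection{Unconditional neighborhoods in the plane}
With only the coordinate mirrors available, the reflection principle produces
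full lines instead of blocks. Convexity then forces the lines to spread.

\begin{prop}
Supercritical threshold growth on $\bZ^2$ with a convex unconditional
neighborhood $\cN$ is omnivorous.
\end{prop}

\begin{proof}
Let $h$ be the largest second coordinate of a point of $\cN$. Write
\[
\on{conv}(\cN)=\{(x,y):|y|\le h,\ |x|\le\ell(y)\},
\]
where $\ell$ is non-negative, even and concave. For integers $j$ with
$|j|\le h$, put $L_j=\lfloor\ell(j)\rfloor$ and $N_j=2L_j+1$. For $|j|>h$, put
$L_j=N_j=0$. Thus row $j$ of $\cN$ has $N_j$ points, of which $L_j$ lie
strictly to the left of the vertical axis. Supercriticality gives
$N_1+\dots+N_h\ge\theta$. In particular, $h\ge1$.

Let $A_0\subseteq[-R,R]^2$, with $R$ an integer, and suppose $A=\bigcup_tA_t$
is infinite. The set $A$ is closed. After exchanging or reflecting the
coordinates, we may assume that the first coordinate is unbounded above on $A$.
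Let
\[
I=\{y\in\bZ:\bZ\times\{y\}\subseteq A\}.
\]
Suppose for a contradiction that $I\ne\bZ$.

\step{1} We show that all sites of $A$ far to the right lie in rows indexed by
$I$. By Remark \ref{r:convex}, Corollary \ref{c:slide} applies to $\pm e_1$ and
$\pm e_2$, with $r=2R$. For $e_1$ it says that
\[
(x,y)\in A\quad\Longrightarrow\quad
(x',y)\in A\ \text{ whenever }2R-x\le x'\le x .
\]
Together with the statement for $-e_1$, this shows that a row not indexed by
$I$ contains only finitely many sites of $A$. Choose $x_0$ such that $y\in I$
whenever $(x,y)\in A$, $x\ge x_0$ and $|y|\le R+h$.

The set $I$ does not contain $h$ consecutive integers. Otherwise, since
$N_1+\dots+N_h\ge\theta$, it would contain the two adjacent integers as well,
and by induction all of $\bZ$. Now suppose $(x,y)\in A$ with $x\ge x_0$ and
$y>R+h$. Corollary \ref{c:slide} for $e_2$ gives $(x,y')\in A$ for
$R<y'\le R+h$. So all these $y'$ lie in $I$, which is impossible. The case
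$y<-R-h$ is the same. Hence $y\in I$ for every $(x,y)\in A$ with $x\ge x_0$.

\step{2} Consider the first time at which a site $(x,y)$ with
$x>\max(R,x_0+L_0)$ is occupied. Its previously occupied neighbors lie strictly
to its left, and they have first coordinate greater than $x_0$. By Step 1, we
have $y\in I$ and
\begin{equation}\label{eq:tip}
\theta\le\sum_{j:\ y+j\in I}L_j .
\end{equation}

\step{3} Let $y+s$ and $y-s'$ be the nearest integers above and below $y$ that
are not in $I$. Since $I$ does not contain $h$ consecutive integers,
$s+s'\le h$. We claim that
\begin{equation}\label{eq:rows}
2L_j\le N_{j-s}+N_{j+s'}\qquad\text{for all }j .
\end{equation}
By symmetry we may assume $0\le j\le h$. If $s\le2j$, then $|j-s|\le j$, and so
$N_{j-s}\ge N_j>2L_j$. Otherwise, $i=s-j$ and $i'=s'+j$ are positive and
$i+i'\le h$. Concavity gives
\[
\ell(i)+\ell(i')\ge\Big(1-\frac ih\Big)\ell(0)+\Big(1-\frac{i'}h\Big)\ell(0)
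\ge\ell(0)\ge L_j .
\]
Hence $L_i+L_{i'}\ge L_j-1$, that is, $N_i+N_{i'}\ge2L_j$. This proves
\eqref{eq:rows}.

Now sum \eqref{eq:rows} over all $j$ with $y+j\in I$, and use \eqref{eq:tip}.
We find that one of the sums $\sum N_{j-s}$ and $\sum N_{j+s'}$ is at least
$\theta$. These sums count the neighbors in $\bZ\times I$ of a site in row
$y+s$ and of a site in row $y-s'$, respectively. Since $A$ is closed, one of
these two rows lies in $A$. This contradicts the choice of $s$ and $s'$.
\end{proof}

\subsection{A counterexample in higher dimensions}

\begin{prop}
Let $d\ge3$, and put
\[
\cN=\{(x,z)\in\bZ^{d-1}\times\bZ:\ \|x\|_\infty+|z|\le2\},\qquad
\theta=3^{d-1}+1 .
\]
Then $\cN$ is convex and unconditional, and the rule is supercritical but not
omnivorous.
\end{prop}

\begin{proof}
The first assertion is clear. The layers $z=0$, $z=\pm1$ and $z=\pm2$ of $\cN$
have $5^{d-1}$, $3^{d-1}$ and $1$ points each. A linear hyperplane other than
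$z=0$ contains at most $5^{d-2}+2\cdot3^{d-2}+2\le5^{d-1}$ points of $\cN$. So
each open side of any linear hyperplane contains at least
$(|\cN|-5^{d-1})/2=\theta$ points, and the rule is supercritical.

A site outside $H=\bZ^{d-1}\times\{0\}$ has at most $3^{d-1}<\theta$ neighbors
in $H$. So $H$ is closed. Inside $H$, the rule is threshold growth with the box
of range $2$. This rule is supercritical on $\bZ^{d-1}$, because
\[
\tfrac12\big(5^{d-1}-5^{d-2}\big)=2\cdot5^{d-2}\ge3^{d-1}+1\qquad(d\ge3).
\]
By Proposition \ref{p:ball}, a large ball in $H$ grows to all of $H$. It never
leaves $H$.
\end{proof}

\begin{thebibliography}{GG99}

\bibitem[AS]{AS} H.~Aleksanyan and H.~Shahgholian,
\emph{Discrete balayage and boundary sandpile},
J. Anal. Math. \textbf{138} (2019), 361--403.

\bibitem[BT]{BT} A.~Baernstein II and B.~A.~Taylor,
\emph{Spherical rearrangements, subharmonic functions, and $*$-functions in
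$n$-space}, Duke Math. J. \textbf{43} (1976), 245--268.

\bibitem[BR]{BR} R.~N.~Bhattacharya and R.~Ranga Rao,
\emph{Normal Approximation and Asymptotic Expansions}, Wiley, 1976.

\bibitem[BS]{BS} R.~Bieri and R.~Strebel,
\emph{Valuations and finitely presented metabelian groups},
Proc. London Math. Soc. (3) \textbf{41} (1980), 439--464.

\bibitem[Boh]{Boh} T.~Bohman,
\emph{Discrete threshold growth dynamics are omnivorous for box neighborhoods},
Trans. Amer. Math. Soc. \textbf{351} (1999), 947--983.

\bibitem[BG]{BG} T.~Bohman and J.~Gravner,
\emph{Random threshold growth dynamics},
Random Structures Algorithms \textbf{15} (1999), 93--111.

\bibitem[DCH]{DCH} H.~Duminil-Copin and I.~Hartarsky,
\emph{Sharp metastability transition for two-dimensional bootstrap percolation
with symmetric isotropic threshold rules}, arXiv:2303.13920.

\bibitem[FK]{FK} J.~F{\ae}rgeman and M.~Kj{\ae}rsgaard,
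\emph{Local constancy of the Betti automorphic category over the moduli of
curves}, arXiv preprint, October 2026.

\bibitem[GG96]{GG96} J.~Gravner and D.~Griffeath,
\emph{First passage times for threshold growth dynamics on $\bZ^2$},
Ann. Probab. \textbf{24} (1996), 1752--1778.

\bibitem[GG98]{GG98} J.~Gravner and D.~Griffeath,
\emph{Cellular automaton growth on $\bZ^2$: theorems, examples, and problems},
Adv. in Appl. Math. \textbf{21} (1998), 241--304.

\bibitem[GG99]{GG99} J.~Gravner and D.~Griffeath,
\emph{Scaling laws for a class of critical cellular automaton growth rules},
in Random Walks (Budapest, 1998), Bolyai Soc. Math. Stud. \textbf{9} (1999),
167--186.

\bibitem[GG06]{GG06} J.~Gravner and D.~Griffeath,
\emph{Random growth models with polygonal shapes},
Ann. Probab. \textbf{34} (2006), 181--218.

\bibitem[Jon]{Jon} C.~K.~R.~T.~Jones,
\emph{Asymptotic behaviour of a reaction-diffusion equation in higher space
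dimensions}, Rocky Mountain J. Math. \textbf{13} (1983), 355--364.

\bibitem[Wil]{Wil} S.~J.~Willson,
\emph{On convergence of configurations},
Discrete Math. \textbf{23} (1978), 279--300.

\end{thebibliography}

\end{document}
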